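\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\aut#1{\mathrm{Aut}(#1)}
\def\mlt#1{\mathrm{Mlt}(#1)}
\def\cay#1{\mathrm{Cay}(#1)}
\def\sym#1{\mathrm{Sym}(#1)}
\def\F{\mathbb F}
\def\PP{\mathcal P}
\def\ev{\langle\alpha\rangle}

\begin{document}

\title[Cores of cubelike graphs]{A cubelike graph whose core is not a Cayley graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is cubelike if it is a Cayley graph of an elementary abelian $2$-group. Ne\v{s}et\v{r}il and \v{S}\'amal asked whether the core of a cubelike graph is always cubelike. We construct a cubelike graph whose core is not a Cayley graph of any group. We obtain analogous examples for elementary abelian $p$-groups, for every prime $p$.

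We also prove that the core in such an example cannot be vertex-primitive.
\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and simple. A \emph{homomorphism} of graphs is a map of vertices that takes edges to edges. A \emph{retraction} is a homomorphism onto an induced subgraph that fixes this subgraph pointwise. A graph is a \emph{core} if all its endomorphisms are automorphisms. Every graph retracts onto a core, unique up to isomorphism, which is called \emph{the core} of the graph.

A permutation group is \emph{semiregular} if only its identity has a fixed point, and \emph{regular} if it is also transitive. A graph $\Gamma$ is a \emph{Cayley graph} of a group $R$ if $\aut{\Gamma}$ has a regular subgroup isomorphic to $R$. For an abelian group $Z$ and $S=-S\subseteq Z\setminus\{0\}$, the Cayley graph $\cay{Z,S}$ has vertex set $Z$, with $z$, $z'$ adjacent when $z-z'\in S$. Cayley graphs of elementary abelian $2$-groups are called \emph{cubelike}.

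A \emph{commutative loop} is a set $Q$ with a commutative operation $*$ and a neutral element, such that all \emph{translations} $R_a:x\mapsto x*a$ are bijections. The translations generate the \emph{multiplication group} $\mlt{Q}$. Permutations act on the right.

See \cite{HT} for graph homomorphisms and \cite{Br} for loops.

\subsection{Cores of Cayley graphs}

The core of a vertex-transitive graph is vertex-transitive, and its order divides the order of the graph \cite{HT}. The core of a Cayley graph need not be a Cayley graph, since every vertex-transitive graph is a retract of a Cayley graph \cite{Sa}. That construction uses a transitive group of automorphisms of the given graph, so it gives no such example on an abelian group.

In 2008, Ne\v{s}et\v{r}il and \v{S}\'amal \cite{NS} asked: \emph{Is the core of a cubelike graph cubelike?}

Man\v{c}inska, Pivotto, Roberson and Royle \cite{MPRR} showed that the core inherits many structural, spectral and group-theoretical properties of cubelike graphs, and that the answer is positive when the core has at most $32$ vertices. Rao and Tan \cite{RT} gave a positive answer for graphs of very small or very large valency, with analogous results for elementary abelian $p$-groups, $p$ odd. We are not aware of an earlier counterexample for any prime. We show that the answer is negative, even if all groups are allowed in the conclusion:

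\begin{theorem}\label{Th:Two} There is a cubelike graph whose core is not a Cayley graph.
\end{theorem}

\begin{theorem}\label{Th:Odd} For every odd prime $p$ there is a Cayley graph of an elementary abelian $p$-group whose core is not a Cayley graph.
\end{theorem}

On the other hand, the answer is positive in the primitive case:

\begin{theorem}\label{Th:Primitive} Let $\Gamma$ be the core of a Cayley graph of an abelian $p$-group. If $\aut{\Gamma}$ is primitive on the vertices of $\Gamma$, then $\Gamma$ is a Cayley graph of an elementary abelian $p$-group.
\end{theorem}

The approach to Theorem \ref{Th:Primitive} is taken from the work of Johnson, Kinyon, Nagy and Vojt\v{e}\-chovsk\'y on simple automorphic loops \cite{JKNV}. Building on Baer \cite{Ba}, they fix a permutation group and ask which loops have their translations in it. They single out commutative loops of exponent two in groups of degree $2^n$, run through the primitive groups, and in the affine case compare the translations of the loop with those of an elementary abelian group.

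The automorphism group of the core of a cubelike graph contains the translations of a commutative loop of exponent two, and the question of Ne\v{s}et\v{r}il and \v{S}\'amal is whether it also contains those of an associative one. The primitive groups yield Theorem \ref{Th:Primitive}. For the counterexamples we correct the translations of a vector space by a nonlinear term, and then show that the nonlinearity cannot be removed.

The proof of Theorem \ref{Th:Two} is elementary and self-contained. No computer calculations are used.

\subsection{Open problems}

Our graphs are very large, and they are not edge-transitive.

\begin{problem} What is the least order of a non-cubelike core of a cubelike graph?
\end{problem}

\begin{problem} Is the core of every edge-transitive cubelike graph cubelike?
\end{problem}

\subsection{Summary of content}

In \S\ref{Sc:Loops} we describe the loop on a core and introduce an edge-coloured version of the problem. Theorem \ref{Th:Primitive} is proved in \S\ref{Sc:Primitive}. The coloured examples are constructed in \S\ref{Sc:Construction}, and their transitive groups of automorphisms are studied in \S\ref{Sc:Transitive}. In \S\ref{Sc:Graphs} we encode the colours by a graph and deduce Theorems \ref{Th:Two} and \ref{Th:Odd}. A reader interested only in Theorem \ref{Th:Two} can omit \S\ref{Sc:Primitive} and \S\ref{Ss:Odd}.

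\section{Loops on cores}\label{Sc:Loops}

The following observation is essentially known. It underlies the treatment of hom-idempotent graphs and their shifts in \cite{LLT} and \cite{MPRR}.

\begin{lemma}\label{Lm:Loop}
Let $Z$ be a finite abelian group and $\rho$ a retraction of $\cay{Z,S}$ onto a core $\Gamma$ containing $0$. Then $x*y=\rho(x+y)$ defines a commutative loop $Q$ on the vertices of $\Gamma$, and $\mlt{Q}\le\aut{\Gamma}$. For all $a$, $x\in Q$, the pairs $(0,a)$ and $(x,xR_a)$ lie in the same orbit of $\aut{\Gamma}$.
\end{lemma}
\begin{proof}
The operation is commutative with neutral element $0$. Each $R_a$ is an endomorphism of $\Gamma$, hence an automorphism. Finally, $R_x$ maps $(0,a)$ to $(x,a*x)=(x,xR_a)$.
\end{proof}

The assumption that $\Gamma$ contains $0$ can be met by a translation. If $Z$ has exponent two then $x*x=0$ for all $x$.

It is easier to control the automorphism group when edges carry colours. A \emph{coloured retract} of a finite $\F_p$-vector space $Z$ is a subset $X\subseteq Z$ containing $0$, together with a map $\rho:Z\to X$ fixing $X$ pointwise and a family of pairwise disjoint affine subspaces of $Z$, called \emph{colours}, such that:
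\begin{enumerate}
\item[(C1)] $\{0\}$ is a colour, and if $K$ is a colour then so is $-K$,
\item[(C2)] $u-u'$ lies in some colour for all $u$, $u'\in X$,
\item[(C3)] if $z$, $z'\in Z$ and $z-z'$ lies in a colour $K$, then $\rho(z)-\rho(z')\in K$.
\end{enumerate}
Every colour meets $X$, by (C3) with $z'=0$. If $p$ is odd and $K\ne\{0\}$ is a colour then $K\ne -K$, since otherwise the affine subspace $K$ would contain $0$.

Let $\aut{X}$ be the group of all permutations $g$ of $X$ such that $ug-u'g$ and $u-u'$ lie in the same colour for all $u$, $u'\in X$. By (C1)--(C3), each map $u\mapsto\rho(u+a)$ is injective on $X$ and belongs to $\aut{X}$. So $u*a=\rho(u+a)$ is again a commutative loop, and its multiplication group is contained in $\aut{X}$. We will construct $X$ so that $\aut{X}$ has no regular subgroup.

\section{Cores and primitive groups}\label{Sc:Primitive}

The following is a standard consequence of the O'Nan--Scott Theorem and of Guralnick's classification \cite{Gu} of subgroups of prime power index in simple groups.

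\begin{theorem}[Guralnick]\label{Th:Gu}
Let $G$ be a primitive group of degree a power of $p$. Then either $G$ has a regular elementary abelian normal subgroup, or $T^t\le G\le N\wr\sym{t}$ in the product action on $\Delta^t$, where $t\ge1$, $T\le\sym{\Delta}$ is a nonabelian simple group, $N$ is its normalizer in $\sym{\Delta}$, and one of the following holds:
\begin{enumerate}
\item[(i)] $T$ is $2$-transitive on $\Delta$,
\item[(ii)] $T=PSU(4,2)$ and $|\Delta|=27$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Th:Primitive}]
The order of $\Gamma$ is a power of $p$, so Theorem \ref{Th:Gu} applies to $G=\aut{\Gamma}$. We can assume that (i) or (ii) holds. In case (i), the groups $T^t$ and $\sym{\Delta}^t$ have the same orbits on ordered pairs. Hence $\sym{\Delta}^t\le G$, and $G$ contains a regular elementary abelian subgroup.

In case (ii), $N$ preserves the Schl\"afli graph on $\Delta$, which has valency $16$ and has the eigenvalue $4$ with multiplicity $6$, cf.\ \cite{BVM}. So $G$ preserves the $t$th Cartesian power of this graph. Let $a$ be a neighbour of $0$ in the power. By Lemma \ref{Lm:Loop}, $g=R_a$ maps every point to a neighbour. In particular, it changes exactly one coordinate of every point.

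If $g$ moves a coordinate position, then it changes the entry in that position for $26/27$ of all points. If it moved two positions, it would therefore change two coordinates of some point. So $g=(g_1,\dots,g_t)\in N^t$. Exactly one $g_i$ is nontrivial, and this $g_i$ maps every vertex of the Schl\"afli graph to a neighbour.

The orthogonal projection onto the eigenspace for $4$ has the entry $\frac{6}{27}\cdot\frac{4}{16}$ at every pair of adjacent vertices. The trace of $g_i$ on this eigenspace is thus $27\cdot\frac{6}{27}\cdot\frac{4}{16}=\frac32$. This is not an algebraic integer, a contradiction.
\end{proof}

\section{Loops with prescribed colours}\label{Sc:Construction}

Let $V$ be a finite vector space over $\F_p$, with dual $V^*$. Let $\PP$ be the space of all functions $V\to\F_p$. In any coordinates, such a function is a unique \emph{reduced} polynomial, that is, one with all exponents less than $p$. Let $\PP_j$ consist of the functions of degree at most $j$. For a map $f$ from $V$ to a vector space and for $d\in V$, write $\partial_df(x)=f(x+d)-f(x)$.

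Put $\Lambda=\PP_p/\PP_1$ and $B=\Lambda^*$. Choose representatives $\hat h\in\PP_p$ of the classes $h\in\Lambda$ so that $h\mapsto\hat h$ is linear and $\hat h(0)=0$. Let $C$ be the space of symmetric $p$-linear forms on $\Lambda$. Define $q:V\to B$, $\pi:C\to B$ and $\kappa:B\to C$ by
\begin{gather*}
    q(x)(h)=\hat h(x),\qquad \pi(c)(h)=c(h,\dots,h),\\
    \kappa(b)(h_1,\dots,h_p)=b(h_1)\cdots b(h_p).
\end{gather*}
Note that $c(h,\dots,h)$ is linear in $h$, because $c$ is symmetric and the field is $\F_p$. The map $\pi$ is linear, $\kappa(0)=0$, and $\pi(\kappa(b))=b$. Let $W=\ker\pi$.

The map $\pi$ is the Verschiebung on the $p$th divided power of $B$. It is well known to have no natural linear section, cf.\ \cite{FLS}, and this fact motivates the construction.

For $d\in V$, let
\begin{align*}
    \Lambda_d&=\{h\in\Lambda;\;\partial_d\hat h\text{ is constant}\},\\
    B_d&=\{b\in B;\;b\text{ vanishes on }\Lambda_d\},\\
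    C_d&=\{c\in C;\;c\text{ vanishes on }\Lambda_d\times\cdots\times\Lambda_d\}.
\end{align*}
These subspaces do not change when $d$ is replaced with $-d$, and $B_0=0$, $C_0=0$. Directly from the definitions,
\begin{gather}
    q(x+d)-q(x)-q(d)\in B_d,\qquad \pi(C_d)\subseteq B_d,\label{Eq:q}\\
    b-b'\in B_d\quad\Longrightarrow\quad\kappa(b)-\kappa(b')\in C_d.\label{Eq:kappa}
\end{gather}

Now let
\begin{gather*}
    Z=V\times C,\qquad X=\{(x,c)\in Z;\;\pi(c)=q(x)\},\\
    \rho(x,c)=\bigl(x,\;c+\kappa(q(x)-\pi(c))\bigr),
\end{gather*}
and take as colours all sets
\begin{equation}\label{Eq:Colour}
    \{d\}\times(e+C_d),\qquad\text{where }d\in V,\ e\in C,\ \pi(e)\in q(d)+B_d.
\end{equation}

\begin{lemma}\label{Lm:Retract}
$X$ is a coloured retract of $Z$, of order $|V||W|$.
\end{lemma}
\begin{proof}
The order is as stated because $\pi$ is onto. Since $\pi(\kappa(b))=b$ and $\kappa(0)=0$, the map $\rho$ has values in $X$ and fixes $X$ pointwise. Two colours with the same $d$ are cosets of the same subspace, so distinct colours are disjoint. The colours with $d=0$ are the singletons $\{(0,w)\}$, $w\in W$. Conditions (C1) and (C2) now follow from \eqref{Eq:q}, which gives in particular $q(-d)+q(d)\in B_d$.

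For (C3), let $z=(x+d,c)$ and $z'=(x,c')$, with $z-z'$ in the colour \eqref{Eq:Colour}. Then $\pi(c-c')\in q(d)+B_d$, so $q(x+d)-\pi(c)$ and $q(x)-\pi(c')$ are congruent modulo $B_d$, by \eqref{Eq:q}. Their images under $\kappa$ are congruent modulo $C_d$, by \eqref{Eq:kappa}. Hence $\rho(z)-\rho(z')$ lies in the same colour as $z-z'$.
\end{proof}

The loop on $X$ is given by
\begin{displaymath}
    (x,c)*(y,c')=\bigl(x+y,\;c+c'+\kappa(q(x+y)-q(x)-q(y))\bigr).
\end{displaymath}

\begin{lemma}\label{Lm:Aut}
The elements of $\aut{X}$ are precisely the maps
\begin{displaymath}
    (x,c)\mapsto(x+a,\;c+m(x)),
\end{displaymath}
where $a\in V$ and $m:V\to C$ satisfies
\begin{equation}\label{Eq:m}
    \pi(m(x))=\partial_aq(x),\qquad \partial_dm(x)\in C_d\qquad\text{for all }x,\,d\in V.
\end{equation}
\end{lemma}
\begin{proof}
An automorphism preserves differences of first coordinates, so it adds a constant $a$ to the first coordinate. As the colours with $d=0$ are singletons, it preserves the difference of any two points with the same first coordinate. Hence it has the stated form for some $m$. The first condition of \eqref{Eq:m} says that such a map preserves $X$, and the second that it preserves colours.
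\end{proof}

We denote this automorphism by $(a,m)$ and call $a$ its \emph{shift}. The shift is a homomorphism $\aut{X}\to V$ whose kernel is an elementary abelian $p$-group. The automorphisms $(0,m)$ with $m$ constant form a central subgroup, which we identify with $W$.

\section{Transitive groups of automorphisms}\label{Sc:Transitive}

The main step is the following result. We prove it in \S\ref{Ss:Two} and \S\ref{Ss:Odd}, and amplify it in \S\ref{Ss:Product}.

\begin{proposition}\label{Pr:Obstruction}
Assume that $p=2$ and $\dim V=4$, or that $p$ is odd and $\dim V$ is sufficiently large. Let $R\le\aut{X}$ contain elements of every shift. Then some commutator or $p$th power of elements of $R$ lies outside $W$.
\end{proposition}

\subsection{The case $p=2$}\label{Ss:Two}

Let $p=2$ and $\dim V=4$. Then $\dim\Lambda=6$, $\dim C=21$, $\dim W=15$ and $|X|=2^{19}$. For $\alpha$, $\beta\in V^*$ we also write $\alpha\beta$ for the class of this product in $\Lambda$. Note that $\alpha\alpha=0$ in $\Lambda$.

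\begin{lemma}\label{Lm:Product}
Let $U$ be a $3$-dimensional space over $\F_2$. Let $P$ be a symmetric bilinear map from $U^*\times U^*$ to the functions on $U$, such that $P(\beta,\beta)=\beta$ and $P(\beta,\gamma)$ is a linear combination of $\beta$, $\gamma$ and $\beta\gamma$, for all $\beta$, $\gamma$. Then the coefficient of $\beta\gamma$ is $1$ whenever $\beta$, $\gamma$ are independent.
\end{lemma}
\begin{proof}
For independent $\beta$, $\gamma$ write
\begin{displaymath}
    P(\beta,\gamma)=\varepsilon(\beta,\gamma)\beta\gamma+t(\beta,\gamma)\gamma+t(\gamma,\beta)\beta,
\end{displaymath}
where $\varepsilon$ is symmetric. If $\beta$, $\gamma$, $\delta$ are independent, comparing coefficients in $P(\beta,\gamma+\delta)=P(\beta,\gamma)+P(\beta,\delta)$ gives
\begin{displaymath}
    \varepsilon(\beta,\gamma)=\varepsilon(\beta,\delta),\quad t(\beta,\gamma)=t(\beta,\delta),\quad t(\gamma+\delta,\beta)=t(\gamma,\beta)+t(\delta,\beta).
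\end{displaymath}
The same equalities hold with $\beta+\gamma$ in place of $\gamma$. It follows that $\varepsilon(\beta,\gamma)$ and $t(\beta,\gamma)=t(\beta)$ do not depend on $\gamma$, and that $t(\gamma+\delta)=t(\gamma)+t(\delta)$ for independent $\gamma$, $\delta$. By symmetry, $\varepsilon$ is constant. If $\varepsilon=0$ then
\begin{displaymath}
    \beta=P(\beta,\gamma)+P(\beta,\beta+\gamma)=\bigl(t(\beta)+t(\gamma)+t(\beta+\gamma)\bigr)\beta=0,
\end{displaymath}
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pr:Obstruction} for $p=2$]
For every $a\in V$ choose $g_a=(a,m_a)\in R$, and suppose that all commutators of these elements lie in $W$. The products $g_ag_b$ and $g_bg_a$ add $m_a(x)+m_b(x+a)$ and $m_b(x)+m_a(x+b)$, respectively, to the second coordinate. Hence
\begin{equation}\label{Eq:Commute}
    \partial_bm_a+\partial_am_b\text{ is constant.}
\end{equation}
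For independent $a$, $b$, $c\in V$ put
\begin{displaymath}
    \tau(a,b,c)=\partial_b\partial_cm_a(0)=\sum_{x\in\langle b,c\rangle}m_a(x)\in C.
\end{displaymath}
This depends only on $a$ and on the plane $\langle b,c\rangle$. By \eqref{Eq:Commute} it is also symmetric in $a$, $b$. Permutations and elementary transformations connect any two bases of a space, so $\tau(a,b,c)$ depends only on $\langle a,b,c\rangle$.

Fix a basis $e_1,\dots,e_4$ of $V$, with dual basis $\xi_1,\dots,\xi_4$, and let $\tau=\tau(e_1,e_2,e_3)$. We claim that
\begin{equation}\label{Eq:One}
    \tau(\alpha\beta,\alpha\gamma)=1\quad\text{for every basis }\alpha,\beta,\gamma\text{ of }\langle\xi_1,\xi_2,\xi_3\rangle.
\end{equation}
Let $a$, $b$, $c$ be the basis of $\langle e_1,e_2,e_3\rangle$ dual to $\alpha$, $\beta$, $\gamma$. Put $U=\ker\alpha$, and identify $U^*$ with $\{\lambda\in V^*;\;\lambda(a)=0\}$. For $\lambda$, $\mu\in U^*$ and $x\in U$ let
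\begin{displaymath}
    P(\lambda,\mu)(x)=\bigl(m_a(x)+m_a(0)\bigr)(\alpha\lambda,\alpha\mu).
\end{displaymath}
Since $\partial_a(\alpha\lambda)=\lambda$, the first condition of \eqref{Eq:m} gives $P(\lambda,\lambda)=\lambda$. If $d\in U$ and $\lambda(d)=\mu(d)=0$, then $\alpha\lambda$, $\alpha\mu\in\Lambda_d$, so the second condition gives $\partial_dP(\lambda,\mu)=0$. Thus $P(\lambda,\mu)$ is a function of $\lambda$ and $\mu$ that vanishes at $0$, that is, a linear combination of $\lambda$, $\mu$ and $\lambda\mu$. By Lemma \ref{Lm:Product}, $P(\beta,\gamma)$ is the sum of $\beta\gamma$ and a linear function. Its sum over $\langle b,c\rangle$ is therefore $1$, which proves \eqref{Eq:One}.

Apply \eqref{Eq:One} to the bases $(\alpha,\beta,\gamma)$, $(\gamma,\beta,\alpha)$ and $(\alpha+\gamma,\beta,\gamma)$. As $(\alpha+\gamma)\gamma=\alpha\gamma$ in $\Lambda$, we get
\begin{displaymath}
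    \tau(\alpha\beta,\alpha\gamma)=\tau(\gamma\beta,\alpha\gamma)=\tau(\alpha\beta+\gamma\beta,\alpha\gamma)=1.
\end{displaymath}
This contradicts the bilinearity of $\tau$.
\end{proof}

\subsection{The case of odd $p$}\label{Ss:Odd}

Lemma \ref{Lm:Product} is replaced with the following statement.

\begin{lemma}\label{Lm:Local}
For all positive integers $k$, $\ell$ there is $n(k,\ell)$ with the following property. Let $0\le j<k$, let $E\le V^*$ have dimension at least $n(k,\ell)$, and let $T:E^k\to\PP/\PP_j$ be multilinear. Assume that $T(\alpha)$ is represented by a polynomial in $\alpha_1,\dots,\alpha_k$, for every $\alpha=(\alpha_1,\dots,\alpha_k)\in E^k$. Then there are $\varepsilon\in\F_p$ and a subspace $E'\le E$ of dimension $\ell$ such that
\begin{displaymath}
    T(\alpha)=\varepsilon\alpha_1\cdots\alpha_k+\PP_j\qquad\text{for all }\alpha\in (E')^k.
\end{displaymath}
\end{lemma}
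\begin{proof}
If $\alpha$ is an independent tuple, then $T(\alpha)$ is represented by $P_\alpha(\alpha_1,\dots,\alpha_k)$ for a unique reduced polynomial $P_\alpha$ without terms of degree at most $j$. Let $\alpha_1,\dots,\alpha_k,\eta$ be independent. Let $\alpha'$ and $\alpha''$ arise from $\alpha$ by replacing $\alpha_i$ with $\eta$ and with $\alpha_i+\eta$, respectively. Displaying only the $i$th variable, we have the identity of reduced polynomials
\begin{equation}\label{Eq:Additive}
    P_{\alpha''}(u+u')=P_\alpha(u)+P_{\alpha'}(u').
\end{equation}
No term on the right contains both $u$ and $u'$, so $P_{\alpha''}$ has degree at most one in the $i$th variable. Every independent tuple can serve as $\alpha''$, for every $i$. Hence
\begin{equation}\label{Eq:Expansion}
    T(\alpha)=\sum_{I}t_I(\alpha)\prod_{i\in I}\alpha_i+\PP_j
\end{equation}
for independent $\alpha$, where $t_I(\alpha)\in\F_p$ and $I$ runs over the subsets of $\{1,\dots,k\}$ with $|I|>j$. Moreover, \eqref{Eq:Additive} shows that $t_I(\alpha)=t_I(\alpha'')=t_I(\alpha')$ when $i\in I$.

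Write $E=E_0\oplus\langle\eta_1,\dots,\eta_k\rangle$ with the $\eta_i$ independent. Choose $v_1,\dots,v_k\in V$ dual to the $\eta_i$ and annihilated by $E_0$. For $\alpha\in E_0^k$, let $\alpha^I$ arise from $\alpha$ by replacing $\alpha_i$ with $\eta_i$ for all $i\in I$. If $\alpha$ is independent, making these replacements one at a time gives
\begin{displaymath}
    t_I(\alpha)=t_I(\alpha^I)=\Bigl(\prod_{i\in I}\partial_{v_i}\Bigr)T(\alpha^I)(0).
\end{displaymath}
The last expression is well defined because $|I|>j$. It is a multilinear form in the $\alpha_i$ with $i\notin I$, and we use it to define $t_I$ on all of $E_0^k$. For $I=\{1,\dots,k\}$ it is a constant $\varepsilon$.

Both sides of \eqref{Eq:Expansion} are now multilinear on $E_0^k$. If $\dim E_0\ge2k$, they agree on all tuples. Indeed, choose $\zeta_1,\dots,\zeta_k\in E_0$ independent modulo the span of $\alpha$, write $\alpha_i=(\alpha_i+\zeta_i)-\zeta_i$, and expand; only independent tuples occur.

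It remains to find $E'\le E_0$ of dimension $\ell$ on which all $t_I$ with $|I|<k$ vanish. We add one basis vector at a time. The next vector must be a nonzero solution, in a complement of the current subspace, of a system of homogeneous equations of degrees between $1$ and $k$. The number of equations is bounded in terms of $k$ and $\ell$. By the Chevalley--Warning Theorem, a solution exists if $\dim E$ is large enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pr:Obstruction} for odd $p$]
Let $k=p^2$, $\ell=\max\{k,n(k,p+1)\}$ and $n=\dim V\ge n(k,\ell)$. Suppose that all commutators and $p$th powers in $R$ lie in $W$. Choose $g_1,\dots,g_n\in R$ whose shifts form a basis of $V$, and put $w_i=g_i^p\in W$. For $x\in V$ with coordinates $0\le x_i<p$ in this basis, let $g_x=g_1^{x_1}\cdots g_n^{x_n}=(x,m_x)$. Since $W$ is central of exponent $p$ and $p$ is odd,
\begin{displaymath}
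    g_x^p=\sum_ix_iw_i,\qquad g_xg_a=g_{x+a}\,\theta(x,a),
\end{displaymath}
where $\theta:V\times V\to W$ is the sum of a bilinear map and a map with values in $\langle w_1,\dots,w_n\rangle$. Put $\sigma(x)=m_x(0)$. Then $\pi(\sigma(x))=q(x)$, and applying $g_xg_a$ to $(0,0)$ gives
\begin{equation}\label{Eq:sigma}
    \partial_a\sigma(x)=m_a(x)-\theta(x,a).
\end{equation}
Also, by \eqref{Eq:m},
\begin{equation}\label{Eq:Power}
    g_d^p=\sum_{i=0}^{p-1}m_d(id)\in p\,m_d(0)+C_d=C_d.
\end{equation}

For a $p\times p$ array $\alpha=(\alpha_{ij})$ of elements of $V^*$, let $h_i\in\Lambda$ be the class of $\alpha_{i1}\cdots\alpha_{ip}$, and write $c\ev=c(h_1,\dots,h_p)$ for $c\in C$. This is multilinear in the $k$ entries of $\alpha$. Let $D_\alpha$ be the common kernel of the $\alpha_{ij}$. If $d\in D_\alpha$ then every $h_i$ lies in $\Lambda_d$, so $c\ev=0$ for all $c\in C_d$.

By \eqref{Eq:Power}, the linear function $x\mapsto\sum_ix_i\,w_i\ev$ vanishes on $D_\alpha$, so it is a linear combination of the $\alpha_{ij}$. Apply Lemma \ref{Lm:Local} to it, working modulo $\PP_0$. A product of $k$ independent linear functions is not affine, so $\varepsilon=0$. We obtain $E'\le V^*$ of dimension $\ell$ such that all $w_i\ev$ vanish whenever $\alpha$ has entries in $E'$.

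For such $\alpha$, the function $\theta(x,a)\ev$ is bilinear. Let $f_\alpha(x)=\sigma(x)\ev$. For $d\in D_\alpha$ and $a\in V$, \eqref{Eq:sigma} and \eqref{Eq:m} show that $\partial_d\partial_af_\alpha$ is constant. Hence $\partial_df_\alpha\in\PP_1$ for all $d\in D_\alpha$. Extend a basis of the span of the $\alpha_{ij}$ to a system of coordinates on $V$. It follows that every monomial of $f_\alpha$ involving one of the added coordinates has degree at most two. Thus, modulo $\PP_2$, $f_\alpha$ is a polynomial in the $\alpha_{ij}$.

By Lemma \ref{Lm:Local} again, there are independent $\beta_0,\dots,\beta_p\in E'$ and $\varepsilon'\in\F_p$ such that
\begin{displaymath}
    f_\alpha\equiv\varepsilon'\prod_{i,j}\alpha_{ij}\pmod{\PP_2}
\end{displaymath}
whenever all $\alpha_{ij}$ lie in $\langle\beta_0,\dots,\beta_p\rangle$.

First let $\alpha_{1j}=\beta_0$, and $\alpha_{ij}=\beta_j$ for $i\ge2$. Since $\beta_0^p=\beta_0$, we have $h_1=0$ and $f_\alpha=0$. The product of the entries is $\beta_0(\beta_1\cdots\beta_p)^{p-1}\notin\PP_2$, so $\varepsilon'=0$.

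Now let $\alpha_{ij}=\beta_j$ for all $i$. Then all $h_i$ equal the class $h$ of $\beta_1\cdots\beta_p$, and $f_\alpha(x)=\pi(\sigma(x))(h)=\hat h(x)$. This function has degree $p>2$, contradicting $\varepsilon'=0$.
\end{proof}

\subsection{Central products}\label{Ss:Product}

For a $p$-group $R$, let $\Phi(R)$ be the subgroup generated by all commutators and $p$th powers. Proposition \ref{Pr:Obstruction} rules out abelian regular subgroups. To rule out the others, we glue several copies of $X$ along $W$.

\begin{proposition}\label{Pr:Coloured}
For every prime $p$ there is a coloured retract $\bar X$ of an $\F_p$-space such that:
\begin{enumerate}
\item[(i)] $|\bar X|$ is a power of $p$,
\item[(ii)] the number $r$ of sets $\{K,-K\}$, with $K\ne\{0\}$ a colour, satisfies $r\ge100$ and $|\bar X|\le r^2$,
\item[(iii)] if $R\le\aut{\bar X}$ is a transitive $p$-group, then $\Phi(R)$ is not semiregular.
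\end{enumerate}
\end{proposition}
\begin{proof}
Take $X$ as in Proposition \ref{Pr:Obstruction}, with $\dim V\ge4$. Let $w=\dim W$ and $s=2w+1$. Identify $W$ with the field of order $p^w$. We have $p^w\ge s$, since $w=15$ when $p=2$. Choose distinct $\mu_1,\dots,\mu_s\in W$ and put
\begin{displaymath}
    W_0=\Bigl\{(u_1,\dots,u_s)\in W^s;\;\sum_i u_i=\sum_i\mu_iu_i=0\Bigr\}.
\end{displaymath}
Then $W_0$ has index $p^{2w}$ in $W^s$, and each of its nonzero elements has at least three nonzero entries. Let $\bar C=C^s/W_0$. The $s$ factors $C$ embed into $\bar C$, and their images meet pairwise trivially.

Let $\bar Z=Z^s/W_0=V^s\times\bar C$ and $\bar X=X^s/W_0$. Since $\rho$ commutes with the addition of elements of $W$, it induces a map $\bar Z\to\bar X$ coordinatewise. As colours take the images of the products of $s$ colours of $X$. Those with first coordinate $d\in V^s$ are cosets of a subspace that depends only on $d$, so distinct colours are disjoint. Conditions (C1)--(C3) follow by lifting to $Z^s$.

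We have $|\bar X|=|V|^sp^{2w}$. Every $d\in V^s$ occurs in some colour, so $r\ge|V|^s/3$. As $|V|^s\ge p^{8w+4}$, parts (i) and (ii) follow.

We claim that every $g\in\aut{\bar X}$ is induced by an element of $\aut{X}^s$. As in Lemma \ref{Lm:Aut}, $g$ has the form $(x,c)\mapsto(x+a,c+m(x))$ with $a\in V^s$ and $m:V^s\to\bar C$. If $d$ lies in the $i$th factor of $V^s$, then $\partial_dm$ has values in the $i$th copy of $C_d$. If $d'$ lies in another factor, then $\partial_{d'}\partial_dm$ has values in two different copies of $C$, so it vanishes. Therefore $m-m(0)$ is a sum of $s$ maps, the $i$th of which depends only on $x_i$ and has values in the $i$th copy of $C$. After lifting $m(0)$ to $C^s$, we obtain
\begin{displaymath}
    m(x)=(m_1(x_1),\dots,m_s(x_s))+W_0,
\end{displaymath}
where each $(a_i,m_i)$ satisfies \eqref{Eq:m}. This proves the claim.

Let $R$ be as in (iii), and fix $i$. Let $R_i$ consist of those elements of $\aut{X}^s$ that induce an element of $R$ and have shift $0$ in every factor other than the $i$th. As $R$ is transitive, the projection of the group $R_i$ to the $i$th factor contains elements of every shift. Its other projections are elementary abelian. By Proposition \ref{Pr:Obstruction}, some commutator or $p$th power in $R_i$ has $i$th component $(0,f_i)$ with $f_i$ nonconstant, and its other components are trivial. Let $k_i\in\Phi(R)$ be the induced automorphism. It adds $f_i(x_i)$, taken in the $i$th copy of $C$, to the second coordinate.

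The elements $k_1,\dots,k_s$ commute and have order $p$. If $p$ does not divide $n_i$, the function added by $k_1^{n_1}\cdots k_s^{n_s}$ is nonconstant in $x_i$. So these elements generate a group of order $p^{2w+1}$. This group fixes first coordinates, hence its orbits have size at most $p^{2w}$, and it is not semiregular.
\end{proof}

\section{From colours to graphs}\label{Sc:Graphs}

We will replace every point of a coloured retract with a copy of a large core $\Sigma$, and every colour with a sparse pattern of edges between two copies.

\subsection{The fibres}

\begin{lemma}\label{Lm:Fibre}
For every prime $p$ and every $r\ge100$ there are a finite $\F_p$-space $Y$, a graph $\Sigma=\cay{Y,S_0}$ and subsets $S_1,\dots,S_r$ of $Y$ such that, with $k$ ranging over $1,\dots,r$:
\begin{enumerate}
\item[(a)] $\Sigma$ is a connected core, and all its automorphisms are affine maps,
\item[(b)] every edge of $\Sigma$ lies in a clique of size greater than $2r^2(2pr+2)$,
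\item[(c)] the sizes $|S_k|$ are distinct, prime to $p$, and at most $2pr+2$,
\item[(d)] no vertex of $\Sigma$ is adjacent to all vertices of $S_k$,
\item[(e)] if $A\in\aut{\Sigma}$ is linear of $p$-power order and each $S_kA$ is a translate of $S_k$ or of $-S_k$, then $A=1$,
\item[(f)] if $p$ is odd then $-S_k$ is not a translate of $S_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The case $p=2$.} Let $n=2^r-1$, let $Y$ consist of the vectors of even weight in $\F_2^n$, and let $S_0$ consist of those of weight two. Then $\Sigma$ is the halved $n$-cube. It is connected, and the neighbourhood of each vertex is the line graph $L$ of $K_n$.

We recall why $L$ is a core. Its cliques of size $n-1$ are the stars of $K_n$, so an endomorphism maps the star at $i$ onto the star at some $f(i)$. If $f(i)\ne f(j)$, it maps the edge $ij$ to the edge $f(i)f(j)$. If $f(i)=f(j)\ne f(l)$ with $i\ne j$, the adjacent edges $il$, $jl$ would have the same image. Hence $f$ is injective or constant. A constant $f$ would give a proper edge colouring of $K_n$ with $n-1$ colours, which is impossible for odd $n$.

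An endomorphism of $\Sigma$ therefore maps neighbourhoods onto neighbourhoods. By connectivity it is onto, and $\Sigma$ is a core. The cliques of size $n$ in $\Sigma$ are the neighbourhoods in the $n$-cube of the vectors of odd weight. So every automorphism extends to the $n$-cube, and is thus a coordinate permutation followed by a translation. Every edge lies in a clique of size $n$. This proves (a) and (b).

Let $v_1,\dots,v_r$ be the rows of an $r\times n$ matrix whose columns are the nonzero vectors of $\F_2^r$. Each $v_k$ has weight $2^{r-1}$. With $e_1,\dots,e_n$ the standard basis, put
\begin{displaymath}
    S_k=\{0,v_k\}\cup\{e_{2i-1}+e_{2i};\;1\le i\le2k+1\}.
\end{displaymath}
Then $|S_k|=2k+3$, and (c) holds. The vertices $0$ and $v_k$ have no common neighbour, giving (d). The subgraph induced on $S_k$ consists of a star with centre $0$ and the isolated vertex $v_k$. An automorphism $y\mapsto yA+b$ preserving $S_k$ fixes both $0$ and $v_k$, so $v_kA=v_k$. Only the trivial coordinate permutation fixes all $v_k$, giving (e).

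\emph{The case of odd $p$.} Let $t=\lfloor r/2\rfloor$, let $N$ be a nondegenerate quadratic form of Witt index $t-1$ on $Y=\F_p^{2t}$, and let $S_0$ be the set of nonzero singular vectors. Then $\Sigma$ is the elliptic affine polar graph. It is connected, its valency is $(p^t+1)(p^{t-1}-1)$, and its least eigenvalue is $-(p-1)p^{t-1}-1$, cf.\ \cite{BVM}. Its automorphisms are the similarities of $N$ followed by translations, cf.\ \cite{Sk}. The maximal cliques are the cosets of the maximal totally singular subspaces. They have size $p^{t-1}$, so (b) holds.

Cameron and Kazanidis \cite{CK} proved that if the automorphism group of a graph is transitive on non-edges, then the graph is a core or its core is complete. This applies to $\Sigma$. By Hoffman's bound, the chromatic number of $\Sigma$ is at least
\begin{displaymath}
    1+\frac{(p^t+1)(p^{t-1}-1)}{(p-1)p^{t-1}+1}>p^{t-1}.
\end{displaymath}
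So the core of $\Sigma$ is not complete, and (a) follows.

Choose nonsingular vectors $v_1,\dots,v_r$ spanning $Y$. Each $v_k^\perp$ contains a totally singular subspace of size $p^{t-2}\ge2pr$. Let $U_k$ be a subset of this subspace with $0\in U_k$ and $|U_k|=2pk$, and put $S_k=U_k\cup\{v_k,2v_k\}$. Then (c) holds. For any $y$, the quadratic polynomial $N(y-\lambda v_k)$ in $\lambda$ cannot vanish at all of $0$, $1$, $2$, which gives (d).

The subgraph induced on $S_k$ consists of the clique $U_k$ and two isolated vertices differing by $v_k$. In the situation of (e) we therefore have $v_kA=\pm v_k$ for all $k$, so $A^2=1$ and hence $A=1$. Finally, suppose that $y\mapsto b-y$ preserves $S_k$. Then it preserves $U_k$ and $\{v_k,2v_k\}$, so $b\in U_k$ and $b=3v_k$. This forces $b=0$ and $U_k=-U_k$. But $U_k$ contains $0$ and has even size, so this is impossible, and (f) holds.
\end{proof}

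\subsection{The core}

\begin{proposition}\label{Pr:Graph}
Let $X$ be a coloured retract of an $\F_p$-space $Z$. Let $K_1,\dots,K_r$ represent the sets $\{K,-K\}$ of nonzero colours, and assume that $r\ge100$ and $|X|\le r^2$. With the notation of Lemma \ref{Lm:Fibre}, let
\begin{displaymath}
    S=(\{0\}\times S_0)\cup\bigcup_{k=1}^r\bigl((K_k\times S_k)\cup-(K_k\times S_k)\bigr).
\end{displaymath}
Then the subgraph $\Gamma$ induced on $X\times Y$ is the core of $\cay{Z\times Y,S}$. Every automorphism of $\Gamma$ of $p$-power order lies in $\aut{X}\times Y$, where $Y$ acts on itself by translations.
\end{proposition}
\begin{proof}
By (C3), the map $(z,y)\mapsto(\rho(z),y)$ is a retraction onto $\Gamma$.

Each \emph{fibre} $\{x\}\times Y$ of $\Gamma$ is a copy of $\Sigma$. For distinct $x$, $x'\in X$, let $S(x,x')=S_k$ if $x'-x\in K_k$, and $S(x,x')=-S_k$ if $x'-x\in-K_k$. Then $(x,y)$ and $(x',y')$ are adjacent if and only if $y'-y\in S(x,x')$. By (c), a vertex has at most $r^2(2pr+2)$ neighbours outside its fibre.

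Suppose that a clique contains vertices $u$, $u'$ from different fibres. Every vertex of the clique is then a neighbour of $u$ outside the fibre of $u$, or a neighbour of $u'$ outside the fibre of $u'$. So the clique has size at most $2r^2(2pr+2)$.

Let $\psi$ be an endomorphism of $\Gamma$. By (b) and the previous paragraph, $\psi$ maps each edge of a fibre to an edge of a fibre. By (a), it maps each fibre isomorphically onto a fibre, and
\begin{displaymath}
    (x,y)\psi=(x\varphi,\;yA_x+a_x)
\end{displaymath}
for some $\varphi:X\to X$, linear $A_x\in\aut{\Sigma}$ and $a_x\in Y$. If $x\ne x'$ and $x\varphi=x'\varphi$, then $a_x$ is adjacent in $\Sigma$ to all vertices of $S(x,x')A_{x'}+a_{x'}$, contrary to (d). Hence $\psi$ is a bijection, and $\Gamma$ is a core.

Since $\psi$ is now an automorphism, comparing the neighbours of $(x,y)$ in the fibre of $x'\ne x$ with their images gives
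\begin{equation}\label{Eq:Neighbours}
    S(x,x')A_{x'}+a_{x'}-a_x=S(x\varphi,x'\varphi)+y(A_x-A_{x'})
\end{equation}
for all $y\in Y$. A subset of $Y$ of size prime to $p$ is not invariant under any nonzero translation. As the left side does not depend on $y$, all $A_x$ are equal, say to $A$. By (c), $S(x\varphi,x'\varphi)=\pm S(x,x')$. Every colour meets $X$, so each $S_kA$ is a translate of $S_k$ or of $-S_k$.

Assume that $\psi$ has $p$-power order. Then so has $A$, and $A=1$ by (e). By \eqref{Eq:Neighbours}, $S(x\varphi,x'\varphi)$ is a translate of $S(x,x')$. By (c) and (f), the differences $x'\varphi-x\varphi$ and $x'-x$ lie in the same colour, so $\varphi\in\aut{X}$. Then $S(x,x')$ is invariant under the translation by $a_{x'}-a_x$, and $a_x=a_{x'}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Th:Two} and \ref{Th:Odd}]
Apply Proposition \ref{Pr:Graph} to the coloured retract $\bar X$ of Proposition \ref{Pr:Coloured}. We obtain a Cayley graph of the elementary abelian $p$-group $\bar Z\times Y$ whose core $\Gamma$ has vertex set $\bar X\times Y$.

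Suppose that $\aut{\Gamma}$ has a regular subgroup $G$. The order of $\Gamma$ is a power of $p$, so $G$ is a $p$-group and $G\le\aut{\bar X}\times Y$. The projection $R$ of $G$ to $\aut{\bar X}$ is a transitive $p$-group. As $Y$ is elementary abelian, $\Phi(G)=\Phi(R)\times\{0\}$. By Proposition \ref{Pr:Coloured}(iii), some nontrivial element of $\Phi(R)$ fixes a point of $\bar X$. The corresponding element of $G$ fixes a whole fibre of $\Gamma$ pointwise, contradicting the regularity of $G$.
\end{proof}

\begin{remark}
The central product is not needed if one only wants a negative answer to the question of Ne\v{s}et\v{r}il and \v{S}\'amal. The coloured retract $X$ of \S\ref{Ss:Two} has $2^{19}$ points and at least $2^{15}-1$ nonzero colours, so Proposition \ref{Pr:Graph} applies to it directly. The resulting core is not cubelike, because $\aut{X}$ has no transitive elementary abelian subgroup by Proposition \ref{Pr:Obstruction}.
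\end{remark}

\end{document}
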